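\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title{The order-two criterion for negligible cohomology\\ of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
{\let\thefootnote\relax\footnote{2020 Mathematics Subject Classifications 20J06, 12G05, 20D15}}

\begin{abstract}
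Serre showed that a mod-two cohomology class of a symmetric or alternating group is negligible exactly when it vanishes on all subgroups of order two. We prove this criterion for every finite group of $2$-rank $r$ in all degrees above $O(r^2\log r)$, whatever the order of the group. We also construct groups for which it fails in a degree of order $r^2/\log r$, so the exponent two is optimal.
\end{abstract}

\section{Statements}

Throughout, $G$ is a finite group and $\Gamma_K$ is the absolute Galois group of a field $K$. Cohomology has coefficients in $\Z/2$ unless we say otherwise.

\begin{definition}
\begin{enumerate}
\item A class in $H^*(G)$ is {\bf negligible} if its pullback along every continuous homomorphism $\Gamma_K\to G$ is zero, for all fields $K$. The {\bf essential quotient} $H^*_{ess}(G)$ is $H^*(G)$ modulo such classes.
\item A class has the {\bf order-two restriction property} if it vanishes on each subgroup of order two.
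\end{enumerate}
\end{definition}

Taking $K=\R$ shows that negligible classes have the order-two restriction property. The converse holds for one important family; see Theorem 26.3 of \cite{Se03} and Theorem 2 of \cite{HS26}.

\begin{theorem}[Serre]
For products of symmetric and alternating groups, every class with the order-two restriction property is negligible.
\end{theorem}

This turns a question about all fields into a finite calculation, and Hunter and Sinha \cite{HS26} use it to determine the essential quotients of these groups. We ask how much of the criterion survives for an arbitrary group. Low degrees must be excluded, since the generator of $H^1(\Z/4)$ is already a counterexample.

\begin{definition}
The {\bf threshold} $N(G)$ is the least $N\geq 0$ such that every class of degree greater than $N$ with the order-two restriction property is negligible. The {\bf $p$-rank} of $G$ is the largest rank of an elementary abelian $p$-subgroup.
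\end{definition}

The threshold is known to be finite (see \cite{Se91,Se03,Sch94}). The standard argument bounds it by the dimension of a faithful rational representation plus two. That dimension is exponential in the rank for extraspecial groups. It is unbounded for the kernels of $SL_2(\Z/2^a)\to SL_2(\Z/4)$, which have rank three. Our main result is a bound which depends only on the rank, and is almost quadratic.

\begin{theorem}\label{main}
Let $G$ have $2$-rank $r\geq 1$, and let
$$n>200\,r^2\left(\lceil\log_2 r\rceil+5\right).$$
A class in $H^n(G)$ is negligible if and only if it has the order-two restriction property.
\end{theorem}

\begin{corollary}
In these degrees, restriction embeds $H^n_{ess}(G)$ in the space of $\Z/2$-valued functions on the conjugacy classes of involutions of $G$.
\end{corollary}

Abelian subgroups detect failures of the criterion only up to a degree linear in $r$, so one might expect a linear bound. There is none.

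\begin{theorem}\label{lower}
For every sufficiently large $r$ there are a $2$-group $G$ of $2$-rank at most $r$ and a class in $H^*(G)$ of degree greater than $r^2/(300\log_2 r)$ which vanishes on all elementary abelian subgroups and is not negligible. It has nonzero pullback to a field containing $\C$.
\end{theorem}

\begin{corollary}
The largest threshold of a group of $2$-rank at most $r$ is $r^{2+o(1)}$.
\end{corollary}

When orderings play no role, the method applies to all primes and all modules.

\begin{theorem}\label{allp}
Let $G$ have $p$-rank $r\geq1$ and let $A$ be an $\F_pG$-module. Let $K$ be a field of characteristic zero, containing $\sqrt{-1}$ if $p=2$. For every continuous $\Gamma_K\to G$, the map $H^n(G;A)\to H^n(\Gamma_K;A)$ is zero when
$$n>8p\,r^2\left(\lceil\log_2 r\rceil+3\right).$$
\end{theorem}

The closest earlier results are those of Bogomolov and B\"ohning \cite{BB14} and of Gherman and Moss \cite{GMo26}. The former give a bound over $\C$ by the length of a normal series with cyclic quotients. The latter give a bound for odd $p$ in terms of $|G|$ and the dimension of a faithful representation. Neither is bounded when the rank is fixed. Symonds \cite{Sy21} showed that $p$-groups of bounded rank have only finitely many cohomology rings. Bounds obtained from ring generators are at least exponential in $r$, again because of extraspecial groups.

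Other work on general groups has described negligible classes in degree two \cite{GM22,MS24}, in degree three \cite{Pe08}, and up to nilpotence \cite{GM24,CGGL26}. We do not determine the negligible classes below the threshold, nor close the logarithmic gap between Theorems~\ref{main} and \ref{lower}. We have not optimized constants.

Several of our tools are borrowed. The complexes attached to systems of parameters are those of Benson and Carlson \cite{BC94}. Passing to a powerful subgroup with parameters of degree two follows Weigel \cite{We00} and Symonds \cite{Sy21}. Detecting symbols by differential forms at a $2$-adic valuation goes back to Bloch and Kato \cite{BK86} and to Bloch and Esnault \cite{BE96}, and the use of random forms to Ol'shanskii \cite{Ol78}. The main new step is Proposition~\ref{key}. It uses the connectivity of matroid complexes to make the rank of a normal subgroup enter the bound additively. The usual nilpotence argument would make it enter as a factor.

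\section{Proofs}

We bound thresholds by showing that the trivial module, viewed over the Galois group, is a retract of a short complex defined over the finite group. We build that complex along a normal series. We first treat fields without orderings, then account for involutions, and finally construct the examples of Theorem~\ref{lower}.

Until the end of the proof of Theorem~\ref{allp}, $p$ is any prime and coefficients are in $k=\F_p$. Put $\mathbf p=p$ for odd $p$ and $\mathbf p=4$ for $p=2$. We write $\beta$ for the Bockstein. For a $p$-group $X$, we write $\Phi X$ for its Frattini subgroup and $\Omega X$ for the subgroup generated by its elements of order $p$.

For a finite or profinite group $E$, let $\cD(E)$ be the bounded derived category of discrete $kE$-modules. We grade homologically, so $A[n]$ sits in degree $n$ and $H^n(E;A)=\Hom(k,A[n])$. For finite $E$, a complex is {\bf perfect} if it is isomorphic to a bounded complex of finitely generated projectives. It is {\bf $n$-short} if these can be placed in degrees $0,\dots,n$. An $n$-short complex has no nonzero map to a complex with homology only in degrees above $n$. Because $kE$ is self-injective, a perfect complex with homology in degrees $0,\dots,n$ is $n$-short.

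\begin{definition}
A {\bf Galois quotient} is a finite $p$-group $E$ with a continuous surjection $\Gamma=\Gamma_K\to E$, where $K$ has characteristic zero. For $H\subset E$, let $\Gamma_H$ be its preimage and $K_H$ the fixed field of $\Gamma_H$. Thus $H$ is a Galois quotient of $\Gamma_H$. A class or morphism {\bf dies} if its pullback to the Galois group is zero.

A surjection $E\to Q$ has {\bf cost} $f$ if, for every $N$-short complex $P$ over $Q$, there are an $f(N)$-short complex $P'$ over $E$ and a morphism $P'\to P$ in $\cD(E)$ which has a section in $\cD(\Gamma)$.
\end{definition}

Costs compose along a chain of surjections. In the situation of the definition, every morphism in $\cD(E)$ from $P$ to a complex with homology only in degrees above $f(N)$ dies.

We compute costs under the following hypothesis on a normal subgroup $H$ of a Galois quotient $E$.
\begin{itemize}
\item[$(*)$] The subgroup $\Omega H$ is central in $H$. For a basis $x_1,\dots,x_m$ of $H^1(\Omega H)$ and an even $d>0$, there are classes $\eta_1,\dots,\eta_m\in H^d(H)$ which die and which restrict to $(\beta x_i)^{d/2}$ modulo nilpotents.
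\end{itemize}
Represent the fiber of $\eta_i:k\to k[d]$ by a chain map $L_i\to k$ from a bounded complex of finite $kH$-modules. The homology of $L_i$ lies in degrees $0$ and $d-1$. Let $Q=E/H$ and $\cS=Q\times\{1,\dots,m\}$. For $s=(gH,i)$, put $L_s=k[gH]\otimes_{kH}L_i$ and $x_s=gx_i\in H^1(\Omega H)$. For $S\subset\cS$, put
$$L_S=\bigotimes_{s\in S}L_s .$$
An element $g\in E$ carries $L_S$ to $L_{gS}$, with the usual signs. The augmentations give compatible maps $L_S\to L_{S'}$ for $S'\subset S$. Call $S$ {\bf spanning} if the $x_s$ with $s\in S$ span $H^1(\Omega H)$.

\begin{lemma}\label{koszul}
The augmentation $L_\cS\to k$ has a section in $\cD(\Gamma)$. If $S$ is spanning, then $L_S$ is $(d-1)|S|$-short over $H$.
\end{lemma}

\begin{proof}
Since the $\eta_i$ die, $\bigotimes_iL_i\to k$ has a section in $\cD(\Gamma_H)$. So there is a chain map $R\to\bigotimes_iL_i$ of bounded complexes of discrete $\Gamma_H$-modules whose composite to $k$ is a quasi-isomorphism. Tensor induction from $\Gamma_H$ to $\Gamma$ takes $\bigotimes_iL_i$ to $L_\cS$ and $k$ to $k$. It preserves quasi-isomorphisms by the K\"unneth theorem. This proves the first claim.

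The only maximal elementary abelian subgroup of $H$ is $\Omega H$. By Quillen's theorem \cite{Qu71}, the conjugates of the $\eta_i$ indexed by a spanning set therefore contain a system of parameters for $H^*(H)$. The tensor product of the fibers of a system of parameters is perfect \cite{BC94}, and so $L_S$ is perfect. Its homology lies in degrees $0,\dots,(d-1)|S|$.
\end{proof}

The complex $L_\cS$ has $m|Q|$ factors, which is far too many. Over an $N$-short base, we need only $m+N$ of them at a time.

\begin{proposition}\label{key}
Under $(*)$, the surjection $E\to Q$ has cost $dN+(d-1)m$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the poset of spanning subsets of $\cS$ with at most $m+N$ elements. We claim that its reduced homology vanishes below degree $N$. If $|\cS|\leq m+N$, it has a largest element. Otherwise, recall that the complements of spanning sets are the independent sets of the dual matroid. They form a shellable simplicial complex \cite{Bj92}, and $\mathcal P$ is opposite to the top $N+1$ ranks of its face poset. Rank selection preserves the Cohen--Macaulay property \cite{Ba80}, which proves the claim.

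Let $C_*$ be the chain complex of the order complex of $\mathcal P$, with its action of $Q$. Let $P$ be a complex of finitely generated free $kQ$-modules in degrees $0,\dots,N$. The cone of the augmentation $P\otimes C_*\to P$ has homology only above degree $N$. Hence the identity of $P$ lifts, up to homotopy, to a chain map $P\to P\otimes C_*$. This lift lands in the subcomplex
$$T=\bigoplus_{i+j\leq N}P_i\otimes C_j .$$
Thus $T\to P$ has a section in $\cD(Q)$. By Lemma~\ref{koszul}, $T\otimes L_\cS\to P$ has a section in $\cD(\Gamma)$.

Now form the complex of $kE$-modules
$$P'=\bigoplus_{i+j\leq N}\ \ \bigoplus_{S_0\subsetneq\dots\subsetneq S_j\text{ in }\mathcal P}\ (P_i\otimes L_{S_j})[i+j].$$
Its differential is the signed sum of the differentials of $P$ and of $L_{S_j}$ and the face maps. The face which omits $S_j$ uses the map $L_{S_j}\to L_{S_{j-1}}$. The augmentations give a factorization
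$$T\otimes L_\cS\longrightarrow P'\longrightarrow T\longrightarrow P,$$
so $P'\to P$ has a section in $\cD(\Gamma)$.

Filter $P'$ by $i+j$. Since $P_i$ is free over $kQ$, each graded piece is a sum of complexes $(\mathrm{Ind}_H^EL_S)[i+j]$ with $S\in\mathcal P$. By Lemma~\ref{koszul}, these are perfect, with homology in degrees from $0$ to $N+(d-1)(m+N)$. The same is then true of $P'$.
\end{proof}

\begin{definition}
A $p$-group $H$ has {\bf quadratic parameters} if $\Omega H$ is central and, for a basis $x_1,\dots,x_m$ of $H^1(\Omega H)$, there are $y_i\in H^2(H)$ which restrict to $\beta x_i$ modulo nilpotents.
\end{definition}

\begin{corollary}\label{costs}
Let $H$ be a normal subgroup of $E$ of $p$-rank $m$, and suppose that $\mu_{p^2}\subset K_H$.
\begin{enumerate}
\item If $H$ is elementary abelian, then $E\to E/H$ has cost $2N+m$.
\item If $H$ has quadratic parameters, then $E\to E/H$ has cost $2pN+(2p-1)m$.
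\end{enumerate}
\end{corollary}

\begin{proof}
In the first case take $\eta_i=\beta x_i$, which dies by Kummer theory. In the second take $\eta_i=y_i^p$. By the Merkurjev--Suslin theorem \cite{MSu82}, the pullback of $y_i$ is a sum of products of degree-one classes. Each product has square zero, so $y_i^p$ dies.
\end{proof}

We next find a normal series to which this applies. We use Alperin's theorem \cite{Al64}: if $B$ is maximal among the normal abelian subgroups of exponent dividing $\mathbf p$ in a $p$-group, then every element of order dividing $\mathbf p$ which centralizes $B$ lies in $B$. Call a $p$-group {\bf $\mathbf p$-central} if all its elements of order dividing $\mathbf p$ are central. The following facts are standard (compare \cite{Hu67}, III.12), and we include the argument to cover $p=2$.

\begin{lemma}\label{central}
Let $X$ be $\mathbf p$-central of $p$-rank $m$. Then $X/\Omega X$ is $\mathbf p$-central, has $p$-rank at most $m$, and has quadratic parameters. Moreover, $X$ is generated by $m$ elements.
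\end{lemma}

\begin{proof}
Let $B/\Omega X$ be maximal among the normal abelian subgroups of $X/\Omega X$ of exponent dividing $\mathbf p$. Take $a\in B$ and $g\in X$, and put $c=a^{-1}a^g\in B$. Then $a^p$ is central and $[c,a]\in\Omega X$, so
$$a^p=(ac)^p=a^pc^p[c,a]^{\binom p2}.$$
For odd $p$ this gives $c^p=1$. For $p=2$ it gives $c^4=1$, so $c$ is central, and then $c^2=1$. Thus $B/\Omega X$ is central, and Alperin's theorem shows that $X/\Omega X$ is $\mathbf p$-central.

The $p$th power induces an injective homomorphism $\tau:\Omega(X/\Omega X)\to\Omega X$. For odd $p$ this follows from the same expansion. For $p=2$ the elements involved are central. Each $\lambda\in H^1(\Omega X)$ takes the extension class of $X$ to a class in $H^2(X/\Omega X)$. Its restriction to $\Omega(X/\Omega X)$ is $\beta(\lambda\tau)$ plus a commutator term, which is nilpotent for odd $p$ and zero for $p=2$. These classes supply quadratic parameters.

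Finally, define $X_0=1$ and $X_j/X_{j-1}=\Omega(X/X_{j-1})$. By injectivity of the power maps, the image of $\Phi X\cap X_j$ in $X_j/X_{j-1}$ has order at least $|X_{j+1}/X_j|$. Hence $|\Phi X|\geq|X|/p^m$.
\end{proof}

From now on, $l=\lceil\log_2r\rceil$, so that $2^l<2r$.

\begin{lemma}\label{series}
A $p$-group $G$ of $p$-rank $r$ has normal subgroups
$$G=G_0\supset G_1\supset\dots\supset G_l\supset D$$
such that $G_{j-1}/G_j$ is elementary abelian of rank at most $2^{j-1}r$, the group $G_l/D$ is elementary abelian of rank at most $r^2$, and $D$ is $\mathbf p$-central.
\end{lemma}

\begin{proof}
Choose $B\subset G$ as in Alperin's theorem, and let $D$ be its centralizer. Then $D$ is $\mathbf p$-central. The group $G$ acts on $B/B^p$ by unitriangular matrices of size at most $r$. Let $\mathfrak n$ be the algebra of strictly upper triangular matrices, and let $G_j$ be the preimage of $1+\mathfrak n^{2^j}$. The claims about $G_{j-1}/G_j$ follow. The group $G_l$ acts trivially on $B/B^p$, and hence on $B^p$. So $G_l/D$ embeds in $\Hom(B/B^p,B^p)$.
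\end{proof}

If $D$ is normal in a Galois quotient $E$ and $\mu_{p^2}\subset K_D$, we may apply Corollary~\ref{costs} to $D/\Omega D$ and then to $\Omega D$. We find that
\begin{equation}\label{costD}
E\to E/D\quad\text{has cost}\quad 4pN+(4p-1)r .
\end{equation}

Recall that, for a faithful representation $V$ of $G$ over a field $K_0$, a class which dies over $K_0(V)^G$ has zero pullback over every extension of $K_0$ (\cite{GM22}, Proposition 2.1). When $K_0=\Q$, such a class is negligible (\cite{Se03}, Section 26).

\begin{proof}[{\bf Proof of Theorem~\ref{allp}}]
Restriction to an extension of degree prime to $p$ is injective. So we may assume that $G$ is a $p$-group and that $K$ contains $K_0=\Q(\mu_{\mathbf p})$. We may then take $K=K_0(V)^G$. Let $E$ be the Galois group of $K_0(V)(\mu_{p^2})$ over $K$.

The group $E/G$ is trivial for $p=2$. For odd $p$ it has order $p$, and the Bocksteins of its characters die because $K(\mu_{p^3})/K$ is cyclic of degree $p^2$. Start with the $0$-short complex $k$ over the trivial group. Proposition~\ref{key} gives a $1$-short complex over $E/G$ whose augmentation has a section in $\cD(\Gamma)$.

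Applying Corollary~\ref{costs} along Lemma~\ref{series} gives such a complex over $E/G_l$ of length at most $2^l+l2^{l-1}r\leq(l+2)r^2$. It then gives one over $E/D$ of length at most $(2l+5)r^2$. By \eqref{costD}, there is an $8p(l+3)r^2$-short complex over $E$ whose augmentation has a section. Every class of larger degree vanishes on this complex, and therefore dies.
\end{proof}

We now return to $p=2$ and allow orderings. A short projective complex can no longer contain $k$ as a retract, so we add permutation modules in degree zero.

\begin{definition}
A Galois quotient $E$ is {\bf signed} if the extension of $K$ which it defines contains $\sqrt{-1}$. A subgroup of order two is {\bf odd} if it moves $\sqrt{-1}$. The {\bf width} $w(E)$ is the least $N\geq0$ with the following property: for all finite $kE$-modules $A$ and all $n>N$, each class in $H^n(E;A)$ which vanishes on the odd subgroups dies.
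\end{definition}

The group of the quadratic extension $K(\sqrt{-1})/K$ has width zero. For the next case we use the following local-global principle \cite{Sch94}.

\begin{theorem}[Scheiderer]
Let $F$ be a field such that $F(\sqrt{-1})$ has cohomological $2$-dimension at most $e$, and let $A$ be a finite $\F_2\Gamma_F$-module. For $n>e$, a class in $H^n(\Gamma_F;A)$ which vanishes over all real closures of $F$ is zero.
\end{theorem}

\begin{lemma}\label{small}
Let $E$ be signed. Suppose that the stabilizer $M$ of $\sqrt{-1}$ has index two and is elementary abelian of rank $m$. Then $w(E)\leq2m+2$.
\end{lemma}

\begin{proof}
Induce a faithful $m$-dimensional rational representation of $M$ to a representation $V$ of $E$. Let $F=\Q(\sqrt{-1})(V)^E$, where $E$ acts on both $V$ and $\sqrt{-1}$. Then $F(\sqrt{-1})$ has cohomological $2$-dimension at most $2m+2$. Involutions of $\Gamma_F$ map to generators of odd subgroups. Hence the classes in question die over $F$.

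Let $K'/K$ be the extension defined by $E$. By Hilbert's Theorem 90, $K'(V)^E$ is purely transcendental over $K$. It contains $F$, and the $E$-extension $K'(V)$ arises by base change from both $K$ and $F$. Galois cohomology injects under purely transcendental extensions, so the classes die over $K$.
\end{proof}

To combine widths with costs we use dimension shifting. Let $I$ be the augmentation ideal of $kE$, and let $b\in H^1(E;I)$ be the class of $0\to I\to kE\to k\to0$.

\begin{lemma}\label{shift}
Let $x\in H^n(E;A)$ and $0\leq j\leq n$. There is a class $x'\in H^{n-j}(E;A\otimes(I^*)^{\otimes j})$ such that evaluation takes $x'\cup b^j$ to $x$.

Suppose that $L\to k$ is a morphism over a subgroup of $E$, and that $L$ has homology only in degrees below $n-j$. If $x$ vanishes on $L$, then so does $x'$.
\end{lemma}

\begin{proof}
By iteration it suffices to take $j=1$. Cup product with $b$ followed by evaluation is the connecting map for
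$$0\to A\to A\otimes(kE)^*\to A\otimes I^*\to0 .$$
The middle term is coinduced from the trivial group, also after restriction to a subgroup. It has no cohomology in degree $n$, so $x'$ exists. Its shift by $n-1$ receives no nonzero map from $L$, so the connecting map is injective on $L$.
\end{proof}

We call $x'$ a {\bf $j$-fold shift} of $x$.

\begin{proposition}\label{glue}
Let $E\to\bar E\to Q$ be surjections of signed Galois quotients. Suppose that $E\to Q$ has cost $f$, and put $j=f(w(Q))+1$.
\begin{enumerate}
\item A class $x\in H^n(\bar E;A)$ with $n\geq j$ dies if a $j$-fold shift of $x$ vanishes on $\Gamma_C$ for every odd $C\subset Q$.
\item Let $\bar E_C\subset\bar E$ be the preimage of $C$. If $w_0\geq0$ bounds $w(\bar E_C)$ for all odd $C\subset Q$, then $w(\bar E)\leq j+w_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=w(Q)$ and $P^{odd}=\bigoplus_Ck[Q/C]$, the sum being over odd subgroups. Extend the augmentation of $P_0=kQ\oplus P^{odd}$ to an exact sequence
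$$0\to A_0\to P_N\to\dots\to P_0\to k\to0,$$
with $P_1,\dots,P_N$ finitely generated and free. Its class in $H^{N+1}(Q;A_0)$ vanishes on each odd $C$, because $P_0\to k$ splits over $C$. So this class dies, which means that $P\to k$ has a section in $\cD(\Gamma)$.

The complex $\bar P=P/P^{odd}$ is $N$-short over $Q$. Take $I$ and $b$ for the group $\bar E$. Since $j>f(N)$, the morphism
$$1\otimes b^j:\bar P\longrightarrow\bar P\otimes I^{\otimes j}[j]$$
dies. Regard the shift of $x$ as a morphism $x':k\to B$. By hypothesis and Shapiro's lemma, $P\to k\to B$ vanishes on $P^{odd}$ in $\cD(\Gamma)$. It therefore factors there through some $u:\bar P\to B$. The restriction of $x$ to $P$ is now the composite
$$P\longrightarrow\bar P\xrightarrow{1\otimes b^j}\bar P\otimes I^{\otimes j}[j]\xrightarrow{u\otimes1}B\otimes I^{\otimes j}[j]\longrightarrow A[n],$$
which is zero in $\cD(\Gamma)$. As $P\to k$ has a section, $x$ dies.

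For the second part, let $x$ have degree $n>j+w_0$ and vanish on the odd subgroups of $\bar E$. By Lemma~\ref{shift} with $L=k$, so does $x'$. Its degree exceeds $w(\bar E_C)$, so it vanishes on each $\Gamma_C$, and the first part applies.
\end{proof}

Let $M$ be an elementary abelian normal subgroup of rank $m$, with $E/M$ signed. Corollary~\ref{costs}, Lemma~\ref{small} and Proposition~\ref{glue} give
\begin{equation}\label{step}
w(E)\leq2\,w(E/M)+3m+3 .
\end{equation}
This alone cannot give a bound in terms of rank, since the number of layers in $D$ is unbounded. We will remove about $\log_2r$ layers from $D$ and treat what remains in a single step.

\begin{lemma}\label{deep}
Let $D$ be a $4$-central $2$-group of $2$-rank at most $r$. There is a characteristic series $D=D_0\supset\dots\supset D_{l+2}=H$ with elementary abelian quotients of rank at most $r$, such that $H$ has quadratic parameters.
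\end{lemma}

\begin{proof}
Put $D_{j+1}=\Phi D_j$ for $0\leq j\leq l$, and let $W=D_{l+1}$. By Lemma~\ref{central}, all subgroups of $D$ are generated by $r$ elements. Let $Y$ be the intersection of the kernels of all homomorphisms $D\to GL_r(\F_2)$. The filtration used in Lemma~\ref{series} shows that $D_l\subset Y$, so $W\subset Y^2$. A normal subgroup on $r$ generators contained in $Y^2$ is powerful (\cite{DDMS}, Proposition 2.12). Thus $W$ is powerful, and so are its quotients. In a powerful $2$-group, every element of the Frattini subgroup is a square (\cite{DDMS}, Proposition 2.6).

We claim that for any powerful $4$-central $W$, the cohomology of $X=W/\Omega W$ is generated in degrees at most two. We may assume that $X\neq1$ and, by induction, that this holds for $X'=X/\Omega X$. Squaring identifies $\Omega X'$ with $\Omega X\cap\Phi X$. Choose a basis $z_1,\dots,z_m$ of $H^1(\Omega X)$ such that $z_1,\dots,z_t$ restrict to a basis on $\Omega X\cap\Phi X$ and the others vanish there. The latter extend to $X$.

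Consider the Lyndon--Hochschild--Serre spectral sequence of $\Omega X\to X\to X'$. The classes $d_2z_1,\dots,d_2z_t$ restrict to the squares of a basis of $H^1(\Omega X')$. Classes which restrict to a regular sequence on a central elementary abelian subgroup form a regular sequence \cite{BH93}. So the third page is
$$H^*(X')/(d_2z_1,\dots,d_2z_t)\otimes k[z_1^2,\dots,z_t^2,z_{t+1},\dots,z_m].$$
The $z_i^2$ extend to $X$, which has quadratic parameters by Lemma~\ref{central}. The spectral sequence therefore collapses here, proving the claim.

Now let $H=\Phi W\cdot\Omega W$. It is a central extension of $\Phi X$ by $\Omega H=\Omega W$. By the claim, $H^3(X)=H^1(X)H^2(X)$, and this restricts to zero on $\Phi X$. For $z\in H^1(\Omega H)$, the transgression of $z^2$ is represented by $Sq^1(d_2z)$, which is restricted from $H^3(X)$. It is therefore zero, and $z^2$ extends to $H$.
\end{proof}

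The remaining step is the only one which needs trivial coefficients. It replaces the representation used in Lemma~\ref{small} by Steenrod operations.

\begin{lemma}\label{steenrod}
Let $E$ be signed. Suppose that the stabilizer $H$ of $\sqrt{-1}$ has index two, has quadratic parameters, and has $2$-rank at most $r$, where $r\geq1$. Then there is a morphism $L\to k$ in $\cD(E)$ with the following properties.
\begin{enumerate}
\item It has a section in $\cD(\Gamma)$, and $L$ has homology in degrees $0,\dots,14r$.
\item For $n>14r$, every class in $H^n(E)$ which vanishes on the odd subgroups vanishes on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\in H^1(E)$ have kernel $H$, so that $\rho$ pulls back to the class of $-1$. Let $y_i$ be the quadratic parameters. On $\Omega H$, the transfer and the Evens norm of $y_i$ restrict to the sum and the product of $x_i^2$ and its conjugate. Hence $\rho$, these transfers and these norms have no common nontrivial zero on the variety of any elementary abelian subgroup. By \cite{Qu71}, $H^*(E)$ is finite over the ring they generate.

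Symonds' regularity theorem \cite{Sy10} implies that if $H^*(E)$ is finite over the ring generated by classes of degrees $d_i$, then it is generated as a module in degrees at most $\sum(d_i-1)$. Here this sum is at most $4r$. We may thus choose finitely many homogeneous ring generators $u$ of $H^*(E)$, of degree $|u|\leq4r$.

Let $J$ be the ideal generated by the classes
$$\theta_{a,u}=Sq^au+\binom{|u|}{a}\rho^au,\qquad1\leq a\leq|u| .$$
These classes die. Indeed, $H^*(\Gamma)$ is generated in degree one \cite{Vo03}, and $v^2=\rho v$ for $v\in H^1(\Gamma)$. By the Cartan formula, the total square acts on $H^e(\Gamma)$ as multiplication by $(1+\rho)^e$.

Let $x\in H^n(E)$ vanish on the odd subgroups. We claim that $\rho^tx\in J$ for some $t$. The relations with $a=|u|$ show that $H^*(E)/(J,\rho-1)$ is generated by finitely many idempotents. So it is a product of copies of $\F_2$. Each projection to $\F_2$ gives a graded homomorphism $\psi:H^*(E)\to\F_2[\rho]$ which fixes $\rho$ and kills $J$. It commutes with the total square on generators, and hence everywhere.

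By Theorem 12.1 of \cite{Qu71}, a homogeneous prime stable under Steenrod operations is the kernel of restriction to an elementary abelian subgroup. For $\ker\psi$ this subgroup has rank one, by dimension. It is odd because $\psi(\rho)\neq0$. Thus $\psi(x)=0$ for all $\psi$, so $x\in(J,\rho-1)$. Homogenizing proves the claim.

Let $L'\to k$ be the fiber of $(\theta_{a,u}):k\to\bigoplus k[|u|+a]$. It has a section in $\cD(\Gamma)$, and $L'$ has homology in degrees $0,\dots,8r$. Every homogeneous element of $J$ vanishes on $L'$. Let $L_\cS$ be the complex of Lemma~\ref{koszul} for $H\subset E$ and $\eta_i=y_i^2$. It is $6r$-short over $H$. Then $L=L_\cS\otimes L'$ has the first property, and is $14r$-short over $H$.

By the Gysin sequence, the kernel of multiplication by $\rho$ on $\Hom_{\cD(E)}(L,k[n])$ is the image of $\Hom_{\cD(H)}(L,k[n])$. This is zero for $n>14r$. Since $\rho^tx$ vanishes on $L$, so does $x$.
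\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
By passing to extensions of odd degree, we may assume that $G$ is a $2$-group. It suffices to consider $K=\Q(V)^G$, with its signed Galois quotient $E=G\times\Z/2$. Take $G_j$ and $D$ from Lemma~\ref{series}, and $H$ from Lemma~\ref{deep}.

Starting from $w(E/G)=0$, inequality \eqref{step} gives
$$w(E/G_l)\leq\sum_{j=1}^l2^{l-j}\left(3\cdot2^{j-1}r+3\right)\leq3lr^2+6r,$$
and then $w(E/D)\leq(6l+18)r^2$.

Let $C\subset E/D$ be odd. Its preimage in $E/H$ is built from $C$ by $l+2$ elementary abelian layers of rank at most $r$. By \eqref{step}, that preimage has width at most $2^{l+2}(3r+3)\leq48r^2$. Apply Proposition~\ref{glue} to $E\to E/H\to E/D$, with the cost \eqref{costD}. We get
$$w(E/H)\leq8\,w(E/D)+7r+1+48r^2\leq(48l+200)r^2 .$$

By Corollary~\ref{costs}, $E\to E/H$ has cost $4N+3r$. Put $j=4\,w(E/H)+3r+1$. Then
$$j+14r\leq(192l+818)r^2<n .$$
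Let $x\in H^n(G)$ have the order-two restriction property. Inflate it to $E$, where it vanishes on all odd subgroups, and let $x'$ be a $j$-fold shift.

For odd $C\subset E/H$, apply Lemma~\ref{steenrod} to the preimage of $C$ in $E$. We obtain a morphism $L\to k$ on which $x$ vanishes. Since $14r<n-j$, Lemma~\ref{shift} shows that $x'$ vanishes on $L$ as well. The morphism has a section over $\Gamma_C$, so $x'$ vanishes on $\Gamma_C$. By the first part of Proposition~\ref{glue}, $x$ dies. Hence $x$ is negligible.
\end{proof}

We turn to the lower bound. We need many quadratic relations among degree-one Galois classes, to force the rank down, together with a long product which is nonzero. We find both in a $2$-adic field.

Fix $m\geq1$ and $f$ with $2^f>2m+2$. Let $q=2^{2f}$, write $\bar\lambda=\lambda^{2^f}$ for $\lambda\in\F_q$, and let $\Tr$ be the trace from $\F_q$ to $\F_2$. Let $V=\F_q^m$, whose coordinates $v_i$ are classes in $H^1(V;\F_q)$. We identify classes of degree two on $V$ with quadratic maps.

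\begin{proposition}\label{field}
There are a field $K\supset\C$ and a continuous homomorphism $\phi:\Gamma_K\to V$ such that $\phi^*(v_i\bar v_j)=0$ for all $i,j$, while $\phi^*(\Tr v_1\cdots\Tr v_m)\neq0$.
\end{proposition}

\begin{proof}
Let $\C_2$ be the completed algebraic closure of $\Q_2$, which is abstractly isomorphic to $\C$. Let $K$ be the completion of $\C_2(t_1,\dots,t_m)$ for the Gauss norm. Write $(a)\in H^1(\Gamma_K)$ for the class of $a\in K^\times$. Choose $\pi$ with $\pi^{m+1}=2$, and put $X_i=\pi t_i$.

Let $\mathcal O\subset\C_2$ be the ring of Witt vectors of $\F_q$, with Frobenius $\sigma$. Let $\mathfrak m$ be the ideal $(X_1,\dots,X_m)$ of $\mathcal O[[X_1,\dots,X_m]]$. All these series converge in $K$. Since $|\pi^{2m+3}|<|4|$, the elements of $1+\mathfrak m^{2m+3}$ are squares in $K$.

For $\alpha\in\mathcal O$, the Artin--Hasse series
$$\mathrm{AH}(\alpha,T)=\exp\Big(\sum_{c\geq0}\sigma^c(\alpha)\,T^{2^c}/2^c\Big)$$
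lies in $1+\alpha T+T^2\mathcal O[[T]]$, and it takes sums in $\alpha$ to products. For a monomial $M\neq1$ in the $X_i$, the class of $\mathrm{AH}(\alpha,M)$ thus depends only on the residue $\lambda\in\F_q$ of $\alpha$. Call it $e(\lambda,M)$. It is additive in $\lambda$. Define $\phi$ by
$$\phi^*\Tr(\lambda v_i)=e(\lambda,X_i).$$

Let $\mathcal A\subset H^2(\Gamma_K)$ be the span of the products $(u)(X_i)$ with $u\in1+\mathfrak m$. By successive approximation, it is spanned by the $e(\lambda,M)(X_i)$ with $1\leq\deg M\leq2m+2$.

We claim that $(u)(u')\in\mathcal A$ for all $u,u'\in1+\mathfrak m$. Modulo squares, $1+\mathfrak m$ is generated by elements $1-y$, where $y$ is a nonconstant monomial times an element of $\mu_{q-1}$. For two such terms $y$ and $z$, apply the Steinberg relation to
$$\frac{1-y}{1-yz}+\frac{y(1-z)}{1-yz}=1 .$$
It gives the following identity of cup products:
$$(1-y)\cup(1-z)=(1-yz)\cup(y)+(1-y)\cup(1-yz)+(1-yz)\cup(1-z).$$
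The first term on the right lies in $\mathcal A$. The claim follows by descending induction on $\deg y+\deg z$, since the product is zero once either degree exceeds $2m+2$.

Let $\zeta\in\mu_{q-1}\cong\F_q^\times$ act on $K$ by fixing $\C_2$ and sending each $t_i$ to $\zeta t_i$. It fixes the classes $(X_i)$ and takes $e(\lambda,M)$ to $e(\zeta^{\deg M}\lambda,M)$. So the characters occurring in $\mathcal A\otimes\F_q$ have exponents $2^ca$ modulo $q-1$, with $1\leq a\leq2m+2$.

The class $\phi^*(v_i\bar v_j)$ lies in $\mathcal A\otimes\F_q$ and transforms with exponent $1+2^f$. Multiplication by two modulo $q-1$ rotates the $2f$ binary digits. Every rotation of $1+2^f$ exceeds $2^f$, and $2^f>2m+2$. Hence this character does not occur, and $\phi^*(v_i\bar v_j)=0$.

For the last assertion, the derivations $\partial_i=\partial/\partial t_i$ of $K$ satisfy $|\partial_ia|\leq|a|$. So
$$(a_1,\dots,a_m)\longmapsto\det(\partial_ia_j/a_j)$$
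takes values in the valuation ring $\mathcal O_K$. It is additive in each variable and satisfies the Steinberg relation. It therefore defines a homomorphism from $K^M_m(K)/2$ to $\mathcal O_K/2$, and $K^M_m(K)/2\cong H^m(\Gamma_K)$ by \cite{Vo03}. For $a_j=\mathrm{AH}(1,X_j)$, the matrix is diagonal with entries of absolute value $|\pi|$. Since $|\pi^m|>|2|$, the product $e(1,X_1)\cdots e(1,X_m)$ is nonzero.
\end{proof}

For a Hermitian form $h$ on $V$, let $Q_h(v)$ be the trace of $h(v,v)$ from $\F_{2^f}$ to $\F_2$. This is a quadratic form with polar form $\Tr h(v,w)$. Proposition~\ref{field} shows that $\phi^*Q_h=0$.

\begin{lemma}\label{random}
Suppose that $2f<n\leq m$ and $32fm\leq n^2$. There are Hermitian forms $h_1,\dots,h_n$ such that the $Q_{h_i}$ do not all vanish on any $\F_2$-subspace of dimension $n$.
\end{lemma}

\begin{proof}
Let $U$ be such a subspace, and let $e_1,\dots,e_s\in U$ be a basis of its $\F_q$-span. Since $n>2f$, we have $s\geq2$. Let $U_j$ be the image of $U$ modulo the $\F_q$-span of $e_1,\dots,e_j$. The intersections of $U_j$ with the remaining $s-j$ coordinate axes are independent, so one has dimension at most $\dim U_j/(s-j)$. Taking that axis next at each stage, we can order the basis so that $\dim U_j\geq n(1-j/s)$ for all $j$.

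Choose $h$ uniformly at random. Reveal the diagonal entries $h(e_j,e_j)$, and then for $j=1,2,\dots$ reveal the entries $h(e_i,e_j)$ with $i>j$. At stage $j$, the linear form $\Tr h(-,e_j)$ on $U$ is a known form plus a uniformly random linear form on $U_j$. It vanishes with conditional probability at most $2^{-\dim U_j}$. So $Q_h$ vanishes on $U$ with probability at most $2^{-n(s-1)/2}\leq2^{-ns/4}$.

For given $s$, there are at most $q^{ms+ns}\leq2^{4fms}\leq2^{n^2s/8}$ subspaces $U$. With $n$ independent random forms, the expected number of subspaces on which all vanish is at most $\sum_{s\geq2}2^{-n^2s/8}<1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{lower}}]
Put $n=\lfloor r/2\rfloor$, $f=\lceil2\log_2n\rceil$ and $m=\lfloor n^2/(32f)\rfloor$. For large $r$, we have $2^f>2m+2$, and the hypotheses of Lemma~\ref{random} hold. Let $G'$ be the central extension of $V$ by $(\Z/2)^n$ with extension classes $Q_{h_1},\dots,Q_{h_n}$. These forms vanish on the image of every elementary abelian subgroup, so $G'$ has $2$-rank at most $2n-1$. As $\phi^*Q_{h_i}=0$, the homomorphism $\phi$ lifts to $G'$.

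Let $G=G'\times\Z/4$, which has $2$-rank at most $r$. Let $u$ generate $H^1(\Z/4)$, and put
$$x=\Tr v_1\cdots\Tr v_m\cdot u\in H^{m+1}(G).$$
The class $u$ vanishes on every elementary abelian subgroup, so $x$ does too. Over $K((t))$, the lift of $\phi$ and the Kummer character of $t^{1/4}$ define a homomorphism to $G$. The pullback of $x$ has residue $\phi^*(\Tr v_1\cdots\Tr v_m)\neq0$, so it is nonzero. Finally, $m+1$ is asymptotic to $r^2/(256\log_2r)$, which gives the stated degree.
\end{proof}

\begin{thebibliography}{CGGL26}

\bibitem[Al64]{Al64} J. L. Alperin, Centralizers of abelian normal subgroups of $p$-groups, \emph{J. Algebra} 1 (1964).

\bibitem[Ba80]{Ba80} K. Baclawski, Cohen--Macaulay ordered sets, \emph{J. Algebra} 63 (1980).

\bibitem[BB14]{BB14} F. Bogomolov and C. B\"ohning, Essential dimension, stable cohomological dimension, and stable cohomology of finite Heisenberg groups, arXiv:1405.1394.

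\bibitem[BC94]{BC94} D. J. Benson and J. F. Carlson, Projective resolutions and Poincar\'e duality complexes, \emph{Trans. Amer. Math. Soc.} 342 (1994).

\bibitem[BE96]{BE96} S. Bloch and H. Esnault, The coniveau filtration and non-divisibility for algebraic cycles, \emph{Math. Ann.} 304 (1996).

\bibitem[BH93]{BH93} C. Broto and H.-W. Henn, Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces, \emph{Quart. J. Math.} 44 (1993).

\bibitem[Bj92]{Bj92} A. Bj\"orner, The homology and shellability of matroids and geometric lattices, in \emph{Matroid applications}, Cambridge Univ. Press, 1992.

\bibitem[BK86]{BK86} S. Bloch and K. Kato, $p$-adic \'etale cohomology, \emph{Publ. Math. IH\'ES} 63 (1986).

\bibitem[CGGL26]{CGGL26} C. Cedillo Vayson de Pradenne, M. Gherman, E. Guo and C. La, An analog of Quillen--Venkov for eventually negligible classes and radicality for finite irreducible Coxeter groups, arXiv:2610.19251.

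\bibitem[DDMS]{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge Univ. Press, 1999.

\bibitem[GM22]{GM22} M. Gherman and A. Merkurjev, Negligible degree two cohomology of finite groups, \emph{J. Algebra} 611 (2022).

\bibitem[GM24]{GM24} M. Gherman and A. Merkurjev, Krull dimension of the negligible quotient in mod $p$ cohomology of a finite group, \emph{J. Pure Appl. Algebra} 228 (2024).

\bibitem[GMo26]{GMo26} M. Gherman and S. Moss, Bounds on negligible thresholds in group cohomology, arXiv:2611.08942.

\bibitem[HS26]{HS26} D. Hunter and D. Sinha, Essential quotients of the cohomology of products of symmetric and alternating groups, arXiv:2609.14781.

\bibitem[Hu67]{Hu67} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[MS24]{MS24} A. Merkurjev and F. Scavia, Galois representations modulo $p$ that do not lift modulo $p^2$, arXiv:2410.12560.

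\bibitem[MSu82]{MSu82} A. Merkurjev and A. Suslin, $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982).

\bibitem[Ol78]{Ol78} A. Yu. Ol'shanskii, The number of generators and orders of abelian subgroups of finite $p$-groups, \emph{Math. Notes} 23 (1978).

\bibitem[Pe08]{Pe08} E. Peyre, Unramified cohomology of degree 3 and Noether's problem, \emph{Invent. Math.} 171 (2008).

\bibitem[Qu71]{Qu71} D. Quillen, The spectrum of an equivariant cohomology ring I, II, \emph{Ann. of Math.} 94 (1971).

\bibitem[Sch94]{Sch94} C. Scheiderer, \emph{Real and \'etale cohomology}, Lecture Notes in Math. 1588, Springer, 1994.

\bibitem[Se91]{Se91} J.-P. Serre, R\'esum\'e des cours de 1990--1991, \emph{Annuaire du Coll\`ege de France}, 1991.

\bibitem[Se03]{Se03} J.-P. Serre, Cohomological invariants, Witt invariants, and trace forms, in \emph{Cohomological invariants in Galois cohomology}, Univ. Lecture Series 28, Amer. Math. Soc., 2003.

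\bibitem[Sy10]{Sy10} P. Symonds, On the Castelnuovo--Mumford regularity of the cohomology ring of a group, \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem[Sy21]{Sy21} P. Symonds, Rank, coclass, and cohomology, \emph{Int. Math. Res. Not.} (2021).

\bibitem[Vo03]{Vo03} V. Voevodsky, Motivic cohomology with $\Z/2$-coefficients, \emph{Publ. Math. IH\'ES} 98 (2003).

\bibitem[We00]{We00} T. Weigel, $p$-central groups and Poincar\'e duality, \emph{Trans. Amer. Math. Soc.} 352 (2000).

\end{thebibliography}

\end{document}
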